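# On dynamic multi-agent pathfinding with optimal worst-case cost: methods, guarantees and lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Dynamic Multi-Agent Pathfinding (D-MAPF), agents with short-range sensors move among obstacles that appear and disappear on a hidden schedule. The template method A\*\* achieves a low sum of costs (SoC) in simulation, but has no guarantee and fails in about a fifth of the reported runs. This paper gives template methods with asymptotically optimal worst-case SoC. Let $q$ be the number of obstacle symbols, and let $\Gamma$ be the largest cost that a planner knowing the schedule needs to finish from a reachable state. A deterministic method achieves SoC at most $4(q+1)^2\Gamma$ for any number of agents. A randomized variant achieves expected SoC $O(q^2\log\log q/\log q)\,\Gamma$ for up to $2^{\sqrt q}$ agents. Both orders are optimal. If obstacles only disappear, a second deterministic method is within a factor $2q+O(\sqrt q)$ of the offline optimum for any number of agents, and no randomized method beats $2q-O(\sqrt q)$.

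**Keywords:** Dynamic pathfinding, Multi-agent, D-MAPF, Partial observability, Competitive analysis

## 1 Introduction

Warehouse robots, vehicles and game characters often have to move before they know which passages are open. Every replanning method must therefore decide how long an observation of a closed passage should be trusted.

### 1.1 From Static to Dynamic Pathfinding

On a known static map, one search gives an optimal path. When obstacles are discovered during travel, methods such as D\* Lite repair the search efficiently (Koenig and Likhachev 2002). The cost of the resulting journey is a separate question. If obstacles can also disappear, a planner that always trusts old observations misses reopened routes. One that discards them too quickly keeps returning to the same closed doors.

### 1.2 Dynamic Multi-Agent Pathfinding (D-MAPF)

Multi-agent pathfinding (MAPF) adds collisions between agents (Stern et al. 2019). Fejziaj et al. (2026) combine it with scheduled obstacles and limited vision. Their method A\*\* generates several candidate routes, called templates, and reconnects to them after each disruption. It has the lowest average SoC of six tested methods for one to nine agents, and an average failure rate of 21%. This leaves two questions:

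1. What is the lowest SoC that any planner can guarantee in this setting?
2. Which replanning rule attains it, and does randomization help?

### 1.3 Contributions

- **Arbitrary schedules.** The method *Forgetting Templates* finishes whenever $\Gamma$ is finite. Its deterministic and randomized versions meet the first two upper bounds in Table 1.
- **Disappearing obstacles.** The method *Timestamped Templates* has a competitive ratio for SoC that does not depend on the number of agents.
- **Optimality.** Matching lower bounds hold on four-connected grids for every planner and every fixed vision range.

**Table 1.** Worst-case SoC (expected SoC for randomized planners).

| Schedule | Planner | Upper bound | Lower bound |
|---|---|---|---|
| Arbitrary | Deterministic | $4(q+1)^2\,\Gamma$ | $\Omega(q^2)\,\Gamma$ |
| Arbitrary | Randomized | $O\big(q^2\frac{\log\log q}{\log q}\big)\Gamma$ for $n\le 2^{\sqrt q}$ | $\Omega\big(q^2\frac{\log\log q}{\log q}\big)\Gamma$ |
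| Obstacles only disappear | Either | $(2q+8\sqrt q+16)\,\mathrm{OPT}$ | $(2q-4\sqrt q-1-o(1))\,\mathrm{OPT}$ |

### 1.4 Problem Constraints and Scope

- **Grid and symbols.** The map is a four-connected grid with passable cells $V$. A cell may carry one of $q\ge1$ symbols, and many cells may share a symbol. Symbol $X$ is *active* at times $a_X\le t<b_X$. This interval may be empty or infinite. The schedule is hidden and is fixed before the run.
- **Moves.** There are $n$ agents with distinct starts. Starts and goals carry no symbol, and no agent starts at its own goal. In the step from $t$ to $t+1$, each agent waits or moves to an adjacent cell. Agents may not share a cell or swap cells. An agent may not enter a cell whose symbol is active at time $t$, but may stay on or leave such a cell.
- **Arrival.** An agent is removed when it first reaches its goal. Section 6.3 treats agents that stay.
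- **Vision.** An agent sees the adjacent cells. It also sees up to $r$ cells in a straight line, as far as the first wall or active cell. The proposed methods use only adjacent cells.
- **Planner.** One planner knows the labelled map, receives all observations and plans jointly. This differs from the prioritized planning of Fejziaj et al. (2026).
- **Cost.** Each step costs the number of agents present, so the total cost is the SoC. $\mathrm{OPT}$ is the least SoC achievable with the schedule known, and is assumed finite.
- **Recovery cost.** $\Gamma$ is the least number with the following property. Whenever a legal trajectory reaches some configuration at some time, it has a legal continuation that delivers all remaining agents at further cost at most $\Gamma$.

Clearly $\Gamma\ge\mathrm{OPT}$, and it can be much larger. Proposition 1 shows that no guarantee relative to $\mathrm{OPT}$ is possible when obstacles can appear.

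If all obstacles eventually disappear, as in the experiments of Fejziaj et al., then $\Gamma$ is finite. Indeed, the agents can wait, retrace their steps and follow a solution from the starts, and there are only finitely many configurations.

### 1.5 Paper Organization

Section 2 describes the methods, and Section 3 compares them with earlier work. Section 4 defines the maps used for lower bounds. Section 5 states the results and proves the upper bounds. Sections 6 and 7 discuss and summarize them. The lower bounds are proved in Appendix A.

## 2 Methods

Both methods keep a set $B$ of symbols believed to be active. A *$B$-avoiding plan* is a finite sequence of collision-free joint steps from the current configuration in which no agent enters a cell with a symbol in $B$. It is *complete* if it delivers all remaining agents.

Plans are executed one step at a time. If the next step would enter an active cell with symbol $X$, all agents halt before that step, and the execution is *blocked by $X$*. Both methods stop as soon as the last agent arrives. An instruction to wait until a time that has already passed has no effect.

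### 2.1 Forgetting Templates (FT)

For a budget $L$, define $\mathrm{Template}(B,L)$ as follows.

- If some complete $B$-avoiding plan costs at most $L$, take a cheapest one.
- Otherwise, take a $B$-avoiding plan of cost at most $L$ with as many steps as possible.

If a template of the second kind is executed to its end, it is *exhausted*. Let $L_0$ be the optimal SoC with all symbols inactive, so that $n\le L_0\le\Gamma$.

**Algorithm 1: Forgetting Templates**

```
L ← L0
loop                                        // a stage
  repeat M times                            // a round
    B ← ∅;  t0 ← current time;  N ← number of agents present
    repeat R times                          // an action
      execute Template(B, L)
      if blocked by X: add X to B
      else if randomized: delete a uniformly random member of B, if any
    if randomized: wait until time t0 + ⌈2RL/N⌉
  L ← 2L
```

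The deterministic version uses $R=M=q+1$. For the randomized version, let $\lambda$ be the largest positive integer with $\lambda^{\lambda+1}\le\sqrt q$, and put

$$\ell=\lfloor\log_2 n\rfloor+1,\qquad R=3q,\qquad M=\lceil q/\lambda\rceil+11\,\ell\,\lambda^{\lambda}.$$

Note that $\lambda=\Theta(\log q/\log\log q)$. Neither version needs to know $\Gamma$. If the first template is not blocked, the SoC is exactly optimal.

### 2.2 Timestamped Templates (TT)

This method assumes that obstacles only disappear, that is, $a_X=0$ for all $X$. Let $K=2^\kappa$ be the least power of two with $K\ge\sqrt q/2+1$. Then $2\le K<\sqrt q+2$.

**Algorithm 2: Timestamped Templates**

```
θ[X] ← −1 for every symbol X                // last time X blocked a step
for j = 0, 1, 2, ...                        // a phase
  h ← 2^j;  wait until time K·h
  repeat                                    // an attempt
    B ← {X : θ[X] ≥ h}
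    P ← a cheapest B-avoiding plan among those that have
        exactly h steps or are complete in fewer
    execute P;  if blocked by X: θ[X] ← current time
    the remaining agents retrace their steps to their starts
  until P was not blocked
```

Retracing is legal because an inactive symbol stays inactive, and a reversed collision-free motion is collision-free. The initial wait in each phase ensures that a single observation remains useful for the next $\kappa$ phases.

## 3 Similar methods

**Template replanning.** The symbol model and the use of templates come from Fejziaj et al. (2026). As described there, the search holds the observed obstacle state fixed, and replanning occurs only when an obstacle is met. Consider the three-cell corridor $s\,X\,g$, with $X$ active at times $0,\dots,14$. Here $\mathrm{OPT}=\Gamma=17$, but such a planner finds no route. If a bypass of length $T$ is added, it takes the bypass, however large $T$ is. It therefore has neither kind of guarantee in Table 1.

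**The Canadian Traveller Problem.** In this problem one traveller discovers permanently blocked edges (Papadimitriou and Yannakakis 1991). With at most $k$ blockages, the optimal deterministic ratio is $2k+1$ (Westphal 2008). Randomization gives $k+1$ on node-disjoint paths (Bender and Westphal 2015) and also helps on general graphs (Demaine et al. 2021). Bergé et al. (2026) obtain the ratio $\Theta(\sqrt k)$ on solid grids.

**Temporary blockages.** Bar-Noy and Schieber (1991) study known recovery times. Su et al. (2008) treat unknown recovery times for one traveller on a special network. Bellitto et al. (2024) study the complexity of the problem on temporal graphs with a known timetable. Sahak et al. (2026) learn obstacle lifetimes from experience.

**Online MAPF.** Ma (2021) gives competitive ratios when new agents arrive on a known map. Shofer et al. (2023) and Parimi et al. (2026) plan for hidden obstacles that stay fixed during execution.

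**Summary of differences.** To our knowledge, no earlier work gives tight worst-case SoC bounds for colliding agents among obstacles with unknown activity intervals. Several ingredients are borrowed:

- Retracing is Westphal's reposition rule, and the lower-bound maps extend his parallel paths.
- Doubling horizons are standard for minimum latency (Blum et al. 1994).
- Clearing $B$ and deleting a random member resemble the flushing and random eviction rules for paging (Karlin et al. 1988; Raghavan and Snir 1994).

## 4 Maps

The lower bounds use one agent with start $s$ and goal $g$. Further agents can be placed in separate two-cell corridors.

### 4.1 Grid Pieces

A *piece* is a rectangle of the grid that is entered only through a left or a right terminal cell. Write $\langle D\rangle$ for a row of $D$ unlabelled cells, and a symbol for a single cell carrying it. Write $\mathrm{word}(S)$ for a row carrying the symbols of $S$ in a fixed order. Pieces written side by side are joined in series.

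The piece $\mathrm{Par}(\dots)$ stacks its arguments between wall rows and pads them to equal width with unlabelled corridor. It joins their left terminals by one vertical corridor and their right terminals by another. These two corridors are its *rails*.

Pieces placed in parallel will always be the same number of segments $\langle D\rangle$ wide. Hence the lengths of rails, padding and words do not depend on $D$. We take $D$ large compared with $q$ and $r$, and write $o(D)$ for these lengths.

### 4.2 Locks

A *lock* with $p$ pairs is the piece

$$\mathrm{Lock}=\mathrm{Par}\big(\langle D\rangle\,x_i\,y_i\,\langle D\rangle:\ i=1,\dots,p\big).$$

The time interval $[0,T)$ is divided into *windows* of $wD$ steps. Each window has a different pair as its *key*. If pair $i$ is the key of a window, then $x_i$ is active before that window, and $y_i$ is active from the end of that window until $T$. If pair $i$ is never a key, then $x_i$ is active on $[0,T)$ and $y_i$ is never active. All copies of the lock use the same symbols.

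Each symbol thus has a single activity interval. Three properties follow from the construction.

- **(L1)** In each window, the key is the only pair with both cells inactive.
- **(L2)** In each window, the agent sees at most $w$ pairs, because sightings at different places are at least $2(D-r)\ge D$ steps apart.
- **(L3)** From any cell of a lock, either terminal can be reached within $3D+o(D)$ steps through currently inactive cells. This holds because each cell of a pair has an unlabelled neighbour.

## 5 Results

### 5.1 Arbitrary Schedules

**Proposition 1.** *For $n=1$ and $q=2$, no planner has expected SoC bounded by a constant multiple of $\mathrm{OPT}$.*

*Proof.* Use the map $s\ \mathrm{Par}(\langle D\rangle x_1,\langle D\rangle x_2)\ g$. One symbol, chosen uniformly, is active on $[2D,T)$, and the other on $[0,T)$. Then $\mathrm{OPT}=D+o(D)$. Before time $2D$ the agent can see at most one of the two symbols. With probability at least $1/2$ it does not see the inactive one, and then it arrives after time $T$. Since $T$ is arbitrary, the claim follows. ∎

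**Theorem 2.** *Suppose that $\Gamma<\infty$. Both versions of FT deliver all agents on every run.*

*(a) The deterministic version has $\mathrm{SoC}\le4(q+1)^2\Gamma$.*

*(b) The randomized version has*

$$\mathbb E[\mathrm{SoC}]\le72\,qM\,\Gamma=O\!\Big((q^2+q^{3/2}\log n)\,\frac{\log\log q}{\log q}\Big)\Gamma .$$

The proof rests on the fact that an exhausted template certifies that $B$ is out of date.

**Lemma 3.** *Suppose that $L\ge\Gamma$ and that a template is exhausted at time $t'$, in a round that began at $t_0$. Then some $X\in B$ satisfies $t_0<b_X\le t'$.*

*Proof.* Let the template start at time $t$, so that it has $h=t'-t$ steps. Let $\sigma$ be a legal continuation from time $t$ that delivers all agents at cost at most $\Gamma$.

Suppose that the first $h+1$ steps of $\sigma$, or all of $\sigma$ if it is shorter, avoid $B$. They then form a $B$-avoiding plan of cost at most $L$ that is either complete or longer than the template. Both cases contradict the definition of the template.

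So $\sigma$ enters a cell with some symbol $X\in B$, in a step that begins at a time in $[t,t']$. At that time $X$ is inactive. It was seen active at a time in $[t_0,t]$, and it has only one activity interval. Hence $t_0<b_X\le t'$. ∎

*Proof of termination and of Theorem 2(a).* Each blocked action adds a new symbol to $B$, and only exhausted actions delete symbols. Since $R>q$, every round that does not finish the task contains an exhausted action.

If $L\ge\Gamma$, Lemma 3 places some disappearance time $b_X$ after the start of that round and no later than its end. These time intervals are disjoint for different rounds. Hence at most $q$ rounds with $L\ge\Gamma$ fail to finish, and both versions terminate.

The deterministic version has $q+1$ rounds per stage, so it finishes in the first stage with $L\ge\Gamma$. That budget is less than $2\Gamma$, so the budgets used sum to less than $4\Gamma$. A stage costs at most $(q+1)^2L$, which proves (a). ∎

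For (b), consider a round that begins at $t_0$ with $N$ agents. Its *span* is the interval $(t_0,\ t_0+\lceil2RL/N\rceil]$. Call the round *light* if fewer than $\lambda$ disappearance times lie in its span. Whether a round is light is determined when it begins. Call it *productive* if at most $N/2$ agents remain at its end.

**Lemma 4.** *Conditional on the past, a light round with $L\ge\Gamma$ is productive with probability at least $\lambda^{-\lambda}/e$.*

*Proof.* Call a deletion *good* if the deleted symbol has already disappeared. By Lemma 3, and because $|B|\le q$, each deletion is good with conditional probability at least $1/q$. A symbol that has disappeared never returns to $B$, so good deletions remove distinct symbols.

Suppose that the round is not productive. Every step then costs more than $N/2$, so each action lasts at most $2L/N$ steps. All $R$ actions therefore end by the end of the span. Each symbol removed by a good deletion was seen active in this round, so its disappearance time lies in the span. Thus there are fewer than $\lambda$ good deletions.

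On the other hand, the number of blocked actions is at most $q$ plus the number of deletions. Each of the $3q$ actions is either blocked or followed by a deletion, so there are at least $q$ deletions.

An unproductive round therefore has at least $q$ deletions, with fewer than $\lambda$ good ones among the first $q$. By stochastic domination, this has probability at most $\Pr[Z<\lambda]$, where $Z$ is binomial with parameters $q$ and $1/q$. Finally,

$$\Pr[Z\ge\lambda]\ \ge\ \binom q\lambda q^{-\lambda}\Big(1-\frac1q\Big)^{q-1}\ \ge\ \frac{\lambda^{-\lambda}}{e}.\qquad∎$$

*Proof of Theorem 2(b).* The wait at the end of each round makes the spans disjoint. Hence at most $q/\lambda$ rounds are not light.

Fix a stage with $L\ge\Gamma$ and condition on its past. After $\ell$ productive rounds no agent remains, so the stage has at most $\ell$ productive rounds. By Lemma 4, the expected number of light rounds played in it is at most $e\ell\lambda^\lambda$. If the stage fails, it contains at least $11\ell\lambda^\lambda$ light rounds. By Markov's inequality, this has probability at most $e/11<1/4$.

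A round costs at most $RL+N\lceil2RL/N\rceil\le4RL$, since $N\le L$. A stage therefore costs at most $12qML$. Let $L^*<2\Gamma$ be the first budget that is at least $\Gamma$. The earlier budgets sum to less than $L^*$, so

$$\mathbb E[\mathrm{SoC}]\le12qM\Big(L^*+L^*\sum_{i\ge0}2^i4^{-i}\Big)=36\,qML^*\le72\,qM\,\Gamma .$$

Since $\lambda^\lambda\le\sqrt q/\lambda$, we have $M\le1+(q+11\ell\sqrt q)/\lambda$. This gives the stated order. ∎

**Theorem 5.** *There is a constant $c>0$ such that the following holds for every vision range $r$ and all sufficiently large $q$. Already with one agent, and with schedules in which all obstacles eventually disappear:*

*(a) every deterministic planner has an instance with $\mathrm{SoC}\ge c\,q^2\,\Gamma$;*

*(b) every randomized planner has an instance with $\mathbb E[\mathrm{SoC}]\ge c\,q^2\,\dfrac{\log\log q}{\log q}\,\Gamma$.*

The proof is in Appendix A.

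### 5.2 Obstacles That Only Disappear

**Theorem 6.** *If $a_X=0$ for all $X$, then for any number of agents TT has*

$$\mathrm{SoC}\le(2q+8\sqrt q+16)\,\mathrm{OPT}.$$

Fix an optimal solution. For real $u\ge0$, let $N^*(u)$ be the number of its agents that arrive after time $u$. Then $\int_0^\infty N^*(u)\,du=\mathrm{OPT}$.

For every integer $j$, put $h_j=2^j$. Let $n_j$ be the number of agents present when phase $j$ begins, with $n_j=n$ for $j<0$ and $n_j=0$ after the run ends. Define

$$Y_j=\int_0^{h_j}\min\{n_j,N^*(u)\}\,du\ \le\ \mathrm{OPT}.$$

**Lemma 7.** *Every attempt in phase $j$ costs at most $2Y_j$. Moreover, $n_{j+1}h_j\le Y_j$ for every integer $j$.*

*Proof.* A symbol in $B$ was active at some time at least $h_j$, and hence at all earlier times. So the first $h_j$ steps of the optimal solution avoid $B$. Restricted to the agents still present, these steps are a candidate for $P$ with cost at most $Y_j$. Thus $P$ costs at most $Y_j$. Retracing costs no more than the outward motion, which proves the first claim.

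Each blocked attempt adds a symbol to $B$, so the phase ends with an unblocked attempt. Every agent that remains afterwards contributed $h_j$ to the cost of that plan. This proves the second claim for $j\ge0$. For $j<0$ it holds with equality, because $N^*(u)=n$ for $u<1$. ∎

In particular, the run ends no later than the first phase with $h_j>\mathrm{OPT}$. The next lemma shows that well-separated phases can be charged to almost disjoint parts of $\mathrm{OPT}$.

**Lemma 8.** *Let $d\ge2$ be an integer, and let $J$ be a set of integers any two of which differ by at least $d$. Then*

$$\sum_{j\in J}Y_j\le\frac{\mathrm{OPT}}{1-2^{1-d}}.$$

*Proof.* Put $W_j=\int_{h_{j-d}}^{h_j}N^*(u)\,du$. Splitting the integral that defines $Y_j$ and using Lemma 7 gives

$$Y_j\le W_j+n_jh_{j-d}\le W_j+2^{1-d}\,Y_{j-1}.$$

The $Y_j$ are bounded, so iteration gives $Y_j\le\sum_{k\ge0}2^{(1-d)k}W_{j-k}$. For fixed $k$, the intervals $(h_{j-k-d},h_{j-k}]$ with $j\in J$ are disjoint. Hence $\sum_{j\in J}W_{j-k}\le\mathrm{OPT}$. Summing over $k$ proves the lemma. ∎

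*Proof of Theorem 6.* Applying Lemma 8 with $d=2$ to the even and to the odd integers gives $\sum_{j\in\mathbb Z}Y_j\le4\,\mathrm{OPT}$. The cost of the run has three parts.

*Blocked attempts.* If $X$ blocks an attempt in phase $j$, it does so at a time at least $Kh_j=h_{j+\kappa}$. It then stays in $B$ until phase $j+\kappa$ ends. So $X$ blocks at most once per phase, and only in phases at least $\kappa+1$ apart. By Lemmas 7 and 8, these attempts cost at most $\frac{2K}{K-1}\mathrm{OPT}$ for each symbol.

*Unblocked attempts.* There is one per phase. Together they cost at most $2\sum_jY_j\le8\,\mathrm{OPT}$.

*Waiting.* The wait in phase $j\ge1$ lasts at most $Kh_{j-1}$ steps, so it costs at most $Kn_jh_{j-1}\le KY_{j-1}$. The wait in phase $0$ costs $Kn=K\sum_{j<0}Y_j$. The total is at most $4K\,\mathrm{OPT}$.

Adding the three parts,

$$\frac{\mathrm{SoC}}{\mathrm{OPT}}\le2q+\frac{2q}{K-1}+8+4K\le2q+8\sqrt q+16.\qquad∎$$

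**Theorem 9.** *For every $r$, every $q$ and every $\varepsilon>0$, every randomized planner has a one-agent instance with $a_X=0$ for all $X$ and*

$$\mathbb E[\mathrm{SoC}]\ge(2q-4\sqrt q-1-\varepsilon)\,\mathrm{OPT}.$$

The proof is in Appendix A.

## 6 Discussion of Results

### 6.1 Solution Quality (SoC)

Randomization plays a different role in the two settings. When obstacles only disappear, the optimal ratio is $2q\pm O(\sqrt q)$ with or without it. When obstacles can also appear, it gains a factor of order exactly $\log q/\log\log q$.

Sometimes a bound $a$ on all appearance times is known. The schedules of Fejziaj et al. have $a=50$. Waiting until time $a$ and then starting TT gives

$$\mathrm{SoC}\le na+(2q+8\sqrt q+16)\,\mathrm{OPT}_a,$$

where $\mathrm{OPT}_a$ is the optimal cost, counted from time $a$, for agents that start then.

The upper bounds hold on any undirected graph with unit-length edges. They also hold if $q$ only bounds the number of symbols that are ever active.

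### 6.2 Computation Time and Replanning Overhead

For one agent, each template is either a shortest $B$-avoiding path or a wait. One breadth-first search finds it in $O(|V|)$ time. The bound stated for A\*\* is $O(k\,|P_{\max}|\,W\,|V|\log|V|)$ per replanning, for $k$ templates of length at most $|P_{\max}|$ and horizon $W$.

For several agents, a template is found by a search over joint configurations. This includes optimal static MAPF, which is NP-hard (Yu and LaValle 2013). The multi-agent theorems bound the SoC and do not give polynomial running time.

### 6.3 Robustness and Other Conventions

FT never deadlocks or reports failure when $\Gamma$ is finite. This assumes that no external limit is placed on the number of steps or on planning time.

If agents stay at their goals, regard the team as one agent moving between joint configurations, at cost one per step. The proofs of Theorems 2 and 6 apply with $n=1$. They then bound the makespan, with $\Gamma$ and $\mathrm{OPT}$ also measured in makespan. The SoC is at most $n$ times the makespan.

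In this version an FT template is either a static MAPF solution of length at most $L$ or a wait of $L$ steps. Any complete solver whose makespan is within a factor $\alpha$ of optimal may be used. Lemma 3 then holds for $L\ge\alpha\Gamma$, and the bounds of Theorem 2 are multiplied by $\alpha$.

## 7 Conclusions

The results are worst-case guarantees. No simulations were run, and nothing is claimed about average performance on benchmark maps.

1. **Periodic forgetting is optimal among deterministic rules.** It guarantees SoC $O(q^2)\Gamma$ for any number of agents, and this order cannot be improved.
2. **Random forgetting is strictly better.** For $n\le2^{\sqrt q}$, the optimal expected SoC is $\Theta(q^2\log\log q/\log q)\,\Gamma$.
3. **Collisions and unknown reopening times do not change the leading term when obstacles only disappear.** The optimal ratio is $2q\pm O(\sqrt q)$ for every number of agents.

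It remains open how much of these guarantees can be kept by prioritized planners running in polynomial time. The optimal dependence on $n$ for agents that stay at their goals is also open.

## Appendix A: Proofs of the Lower Bounds

For randomized planners we draw the schedule at random, fix the planner's own random choices, and then average. This is Yao's principle. Two simple facts are needed.

**Lemma 10.** *Suppose that the change times of a one-agent instance are at least $H$ apart. Suppose also that, at every time, each cell the agent can occupy has a path of length at most $H$ to $g$ whose later cells are inactive at that time. Then $\Gamma\le2H$.*

*Proof.* If a change occurs within the next $H$ steps, wait for it. Then follow the path. ∎

**Lemma 11.** *Let $S$ be a uniformly random $m$-subset of a set of $P$ elements. The elements are examined one at a time, each chosen on the basis of earlier answers. Then the position at which the last member of $S$ is found has mean $m(P+1)/(m+1)$. It is at most $u$ with probability at most $(u/P)^m$.*

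*Proof.* Given the answers so far, the rest of $S$ is uniform among the unexamined elements. Hence the positions of the members of $S$ form a uniformly random $m$-subset of $\{1,\dots,P\}$. Both claims are standard facts about the maximum of such a subset. ∎

### A.1 Proof of Theorem 5(a)

Use the map $s\ \mathrm{Lock}\ g$ with $p=\lfloor q/2\rfloor$ pairs. Put $w=\lfloor p/2\rfloor$, and assume $w\ge4$. Use $w$ windows, so that $T=w^2D$.

Choose the keys in order. For each window, simulate the planner as if that window had no key. By (L2) it sees at most $w$ pairs, and at most $w-1$ pairs were keys before. Since $2w-1<p$, some pair is neither seen nor used. Make it the key. The planner's observations, and hence its moves, are unchanged.

Before time $T$, the agent can enter $x_i$ only once the window of pair $i$ has begun. After entering $x_i$, it can enter $y_i$ only before that window ends. Crossing from the left would therefore require it to see a key during that key's window, which never happens. Thus $\mathrm{SoC}\ge T$.

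By (L3) and Lemma 10 with $H=4D$, we have $\Gamma\le8D$. Hence $\mathrm{SoC}\ge w^2\Gamma/8$. ∎

### A.2 Proof of Theorem 5(b)

The idea is to hide two secrets. A slowly changing set of symbols must be found by testing, and every new test requires a rapidly changing key.

**Map.** Put

$$p=\lfloor q/4\rfloor,\quad m=\lceil2\log_2p\rceil,\quad \rho=\Big\lceil\frac{4\ln p}{\ln\ln p}\Big\rceil,\quad w=\Big\lfloor\frac p{16\rho}\Big\rfloor,\quad E=\Big\lfloor\frac p{2m}\Big\rfloor .$$

Use $p$ lock pairs, a *pool* $C$ of $p$ further symbols, and symbols $z_1,\dots,z_E$. These are at most $q$ symbols in total. Define

$$\mathrm{Lane}(S)=\mathrm{Lock}\ \mathrm{word}(S)\ \mathrm{Lock},$$

$$\mathrm{Block}_k=\mathrm{Par}\big(\mathrm{Lane}(S):S\subseteq C,\ |S|=km\big)\ z_k .$$

The map is $s\ \mathrm{Par}(\mathrm{Block}_1,\dots,\mathrm{Block}_E)\ g$.

**Schedule.** There are $E$ *epochs* of $m$ windows each, so $T=EmwD$.

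- Each key is drawn uniformly from the unused pairs. There are always at least $p/2$ of these.
- The pool is initially active. At the start of each epoch, a uniformly random $m$-subset of the still active pool symbols disappears. It is drawn from at least $p/2$ symbols, independently of the keys. Call its members the *fresh* symbols of that epoch.
- The symbol $z_k$ is active from the end of epoch $k$ until $T$.
- At time $T$ all remaining obstacles disappear.

**Recovery cost.** Consider a time in epoch $k$. Pool symbols never reactivate, so an agent inside a word can leave it on the side from which it entered. By (L3), an agent in any lane reaches a rail of its block within $3D+o(D)$ steps.

From the right rail of a block $k'\ge k$, it reaches $g$ through $z_{k'}$. From the right rail of a block $k'<k$, it returns to the left through a lane whose $k'm$ pool symbols are inactive. This takes $4D+o(D)$ steps.

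From any left rail, it reaches $g$ in $4D+o(D)$ steps. It uses the lane of block $k$ that consists of all $km$ inactive pool symbols, followed by $z_k$.

From a cell $z_{k'}$ or beyond, $g$ is $o(D)$ steps away. After time $T$ the same routes are open. For large $p$ we have $w\ge12$, so Lemma 10 applies with $H=12D$. Hence $\Gamma\le24D$ for every schedule that can be drawn.

**What early arrival requires.** Call an epoch *solved* if the agent sees all its fresh symbols during that epoch. Suppose that the agent arrives before $T$, and let $z_k$ be the first of the cells $z_1,\dots,z_E$ that it enters. This entry occurs no later than epoch $k$.

Before that, the agent passed through a word of $km$ pool symbols. By the end of epoch $k$ only $km$ pool symbols have disappeared, so this word contains all the fresh symbols of epoch $k$. The agent must have entered their cells during epoch $k$. That epoch is therefore solved.

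**Few keys are found.** Call a window *lucky* if the agent sees a copy of its key during that window. Condition on the pool draws and on all earlier keys. Until it sees the key, the agent moves as if the window had no key, and in that run it sees at most $w$ pairs. The window is therefore lucky with conditional probability at most $2w/p\le1/(8\rho)$.

Hence a given epoch has at least $\rho$ lucky windows with probability at most

$$\binom m\rho(8\rho)^{-\rho}\le\Big(\frac{em}{8\rho^2}\Big)^{\rho}\le(\ln p)^{-\rho/2}\le p^{-2}.$$

The middle inequality holds for large $p$, because $m/\rho^2=O((\ln\ln p)^2/\ln p)$.

**Few keys allow few tests.** Between sightings of two different words, the agent must pass through both cells of a lock pair. By (L1), it sees at most one word in an unlucky window. Such sightings are at least $D$ steps apart, so it sees at most $w$ words in any window.

An epoch with fewer than $\rho$ lucky windows thus exposes at most $m+\rho w$ words. The pool does not change within an epoch, so each word reveals at most two active symbols, one from each end. Among the symbols from which the fresh set was drawn, the agent therefore sees at most

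$$m+2(m+\rho w)\le3m+p/8\le p/4$$

for large $p$.

Now condition on all keys and on the earlier epochs. The agent's sightings, taken in order along each line of sight, are an adaptive examination as in Lemma 11, with $P\ge p/2$. The probability that its first $p/4$ examinations find all fresh symbols is at most $2^{-m}\le p^{-2}$.

**Conclusion.** Each epoch is solved with probability at most $2p^{-2}$, and there are at most $p$ epochs. So $\mathrm{SoC}\ge T$ with probability at least $1-2/p\ge1/2$. For large $p$,

$$T=EmwD\ge\frac p4\cdot\frac p{32\rho}\,D .$$

Some schedule therefore has

$$\mathbb E[\mathrm{SoC}]\ge T/2=\Omega(p^2/\rho)\,\Gamma=\Omega\Big(q^2\,\frac{\log\log q}{\log q}\Big)\Gamma.\qquad∎$$

### A.3 Proof of Theorem 9

Put $m=\lceil\sqrt q\rceil$ and use the map

$$s\ \ \mathrm{Par}\big(\langle D\rangle\,\mathrm{word}(S):|S|=m\big)\ \ g,$$

where $S$ ranges over all $m$-subsets of the symbols. A uniformly random $m$-subset is never active, and all other symbols are always active. Then $\mathrm{OPT}=D+o(D)$.

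To reach the right rail, the agent must see all $m$ inactive symbols. Let $F$ be the number of active symbols it examines before the last inactive one. By Lemma 11,

$$\mathbb E[F]=\frac{m(q+1)}{m+1}-m=\frac{m(q-m)}{m+1}\ge q-m-\frac q{m+1}\ge q-2\sqrt q-1 .$$

Seen from the left, each corridor reveals at most one active symbol, and the open corridor reveals none. The agent therefore enters $F$ closed corridors to depth at least $D-r$ and returns from each. It must also traverse the open corridor. Hence $\mathrm{SoC}\ge2F(D-r)+D$.

Taking expectations and choosing $D$ sufficiently large proves the theorem. ∎
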